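\documentclass[10pt,a4paper]{article}
\usepackage{amssymb,amsmath,amsthm}
\newtheorem{prop}{Proposition}[section]
\newtheorem{lemma}[prop]{Lemma}
\newtheorem{theorem}[prop]{Theorem}
\newtheorem{remark}[prop]{Remark}
\newcommand{\eps}{\varepsilon}
\newcommand{\PL}{\Phi_{LSW}}
\newcommand{\lL}{\lambda_{LSW}}

\begin{document}
\title{A short construction of self-similar solutions\\ for the LSW model with encounters}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Herrmann, Niethammer and Vel\'azquez proved that the LSW model with encounters has an exponentially decaying self-similar profile, which is isolated in a weighted space of bounded functions. We give a short proof of their theorem. A suitable multiple of the inverse transport operator converges in norm to an operator of rank one. The profile is therefore the fixed point of an almost constant map, and existence and local uniqueness follow without any quantitative analysis of the transition layer.
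\end{abstract}

\noindent keywords: \emph{Ostwald ripening}, \emph{coagulation}, \emph{self-similar profiles}

\section{Introduction}

In the theory of Lifshitz and Slyozov \cite{LS} and Wagner \cite{W}, the particles of a dilute mixture exchange volume through a mean field $\theta(t)$, and a particle of volume $v$ grows at rate $\theta v^{1/3}-1$. The resulting transport equation has a one-parameter family of self-similar solutions. Which of them is approached, if any, depends on fine properties of the initial data, as shown by Niethammer and Pego \cite{NP}.

Lifshitz and Slyozov proposed that occasional mergers of particles select one member of this family. If the merging rate is additive, and volumes in it are measured in units of the typical size $t$, the number density $f(v,t)$ obeys
\[
\partial_t f+\partial_v\big((\theta v^{1/3}-1)f\big)=t^{-1}J[f],
\]
where $\theta$ is such that the total volume $\eps$ is conserved, and
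\begin{equation}\label{eq:J}
J[f](v)=v\,(f*f)(v)-\big(m_1[f]+v\,m_0[f]\big)f(v).
\end{equation}
Here and below we write
\[
m_k[f]=\int_0^\infty v^kf(v)\,dv,\qquad
(f*g)(v)=\frac12\int_0^v f(v-y)g(y)\,dy .
\]
We refer to Lauren\c{c}ot \cite{L} for the initial value problem with encounters. Our subject is solutions of the form $f=\eps t^{-2}\Phi(v/t)$, $\theta=\lambda t^{-1/3}$ with small $\eps$.

Such solutions were described formally in \cite{LS} and constructed by Herrmann, Niethammer and Vel\'azquez \cite{HNV}. Their proof is the only one we know; the related paper \cite{HLN} treats a model with linear drift and constant kernel. In \cite{HNV} the loss term of $J$ is included in the linear part of the equation, which then depends on the two unknown numbers $\eps$ and $\eps m_0[\Phi]$. For each trial profile these numbers are found from an inner fixed point problem, and an outer contraction then yields the profile. Both steps need asymptotic estimates across a transition layer, including estimates for derivatives with respect to the two numbers.

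We leave the whole of $J$ on the right-hand side. The linear part then contains no unknown, $\eps$ is merely a normalizing factor, and the inner problem disappears. After division by one explicit constant, the inverse of the linear part depends continuously on $\lambda$ up to and including the critical value, where it has rank one. This continuity replaces all the layer estimates. The price is that positivity is no longer automatic, but an integrating factor restores it.

Several ingredients come from \cite{HNV}: prescribing $\lambda$ instead of $\eps$, the function space, the use of variation of constants and of the contraction principle, and the insight that the integral operator is dominated by a multiple of the homogeneous solution. Normalizing the iterates of a homogeneous map is a familiar device, used for instance in Petviashvili's method (see \cite{AD}). So is inserting an absolute value to obtain a nonnegative solution. No result from these papers is used in the proofs.

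\section{Statement of the fixed point problem}

Let $\lL=3\cdot2^{-2/3}$ and $\lambda=\lL-\delta$ with $0\le\delta\le1$, and put
\[
D_\delta(z)=1+z-\lambda z^{1/3}=D_0(z)+\delta z^{1/3}.
\]
The profile equation $-z\Phi'-2\Phi+((\lambda z^{1/3}-1)\Phi)'=\eps J[\Phi]$ and the volume constraint read
\begin{equation}\label{eq:P}
-(D_\delta\Phi)'-\Phi=\eps J[\Phi]\quad\text{on }(0,\infty),\qquad m_1[\Phi]=1 .
\end{equation}
A self-similar profile must in addition satisfy
\begin{equation}\label{eq:side}
\Phi\ge0,\qquad \lambda=m_0[\Phi]/m_{1/3}[\Phi].
\end{equation}

The function $D_0$ is strictly convex, with $D_0(\frac12)=D_0'(\frac12)=0$ and $D_0''(\frac12)=\frac43$. Hence $D_\delta(z)>0$ unless $(\delta,z)=(0,\frac12)$, and $1/D_0$ is not integrable on either side of $\frac12$. We define
\begin{equation}\label{eq:psiw}
\psi_\delta(z)=\frac1{D_\delta(z)}\exp\Big(-\int_0^z\frac{dy}{D_\delta(y)}\Big),\qquad
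w_\delta(z)=\exp\Big(\int_1^z\frac{dy}{D_\delta(y)}\Big),\qquad
\tau_\delta=w_\delta(0),
\end{equation}
with the conventions
\[
\psi_0=0\ \text{ on }[\tfrac12,\infty),\qquad w_0=0\ \text{ on }[0,\tfrac12].
\]
In all cases $D_\delta\psi_\delta w_\delta=\tau_\delta$. Moreover $\tau_0=0$, and $0<\tau_\delta\le1$ for $\delta>0$. The classical LSW profile is $\PL=\psi_0/m_1[\psi_0]$.

Fix any $\beta_1>0$ and $\beta_2>1$, and set $\omega(z)=(1+z)^{\beta_2}e^{\beta_1z}$. Let $Z$ and $Y$ be the Banach spaces of continuous functions on $[0,\infty)$ with finite norms
\[
\|\Phi\|_Z=\sup_{z\ge0}\,\omega(z)|\Phi(z)|,\qquad
\|g\|_Y=\sup_{z\ge0}\,\frac{\omega(z)|g(z)|}{1+z}.
\]
The norm of $Z$ is equivalent to the one used in \cite{HNV}. Requiring continuity loses no solutions: for $\delta>0$ the equation makes $D_\delta\Phi$ locally Lipschitz, and then $\Phi\in C^1(0,\infty)$.

\begin{theorem}\label{thm}
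There exist $r>0$ and $\delta_0\in(0,1]$ such that the following holds with $B=\{\Phi\in Z:\|\Phi-\PL\|_Z\le r\}$.
\begin{enumerate}
\item For each $\delta\in(0,\delta_0]$, problem \eqref{eq:P} has exactly one solution $(\eps_\delta,\Phi_\delta)$ in $\mathbb R\times B$. It satisfies $\eps_\delta>0$ and \eqref{eq:side}.
\item This solution depends continuously on $\delta$. As $\delta\to0$ we have $\Phi_\delta\to\PL$ in $Z$, as well as
\[
\frac{\eps_\delta}{\tau_\delta}\to\frac1\gamma,\qquad
\delta\,(\log\eps_\delta)^2\to\frac{3\pi^2}{2^{2/3}},
\]
where $\gamma>0$ is given in \eqref{eq:gamma}. In particular, every sufficiently small $\eps>0$ equals $\eps_\delta$ for some $\delta$.
\end{enumerate}
\end{theorem}

This contains the existence theorem and the isolation theorem of \cite{HNV} (Theorems 2.1 and 2.4 of the arXiv version). As there, uniqueness refers to fixed $\lambda$. It holds here without any smallness assumption on $\eps$.

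\subsubsection*{Derivation of the fixed point problem}

For $z\ge1$ we have $z^{1/3}\le(1+z)/2$, and $1-\lL/2>1/20$. Consequently
\begin{equation}\label{eq:tail}
\frac1{D_\delta(z)}\le\frac{20}{1+z},\qquad
\frac{w_\delta(z+s)}{w_\delta(z)}\le(1+s)^{20}
\qquad\text{for } z\ge1,\ s\ge0,\ 0\le\delta\le1 .
\end{equation}
So $w_\delta$ grows at most polynomially, and for $g\in Y$ we may define
\[
(L_\delta g)(z)=\psi_\delta(z)\int_z^\infty w_\delta(\xi)g(\xi)\,d\xi,\qquad 0\le\delta\le1 .
\]
Let $\delta>0$, $\Phi\in Z$ and $g\in Y$. Since $w_\delta'=w_\delta/D_\delta$, the equation $-(D_\delta\Phi)'-\Phi=g$ is the same as $-(w_\delta D_\delta\Phi)'=w_\delta g$. As $w_\delta D_\delta\Phi$ vanishes at infinity, we obtain
\begin{equation}\label{eq:equiv}
-(D_\delta\Phi)'-\Phi=g\quad\Longleftrightarrow\quad\tau_\delta\Phi=L_\delta g .
\end{equation}
Thus \eqref{eq:P} says that $\Phi$ is a multiple of $L_\delta J[\Phi]$ with unit volume, and we are led to
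\[
\Phi=\frac{L_\delta J[\Phi]}{m_1\big[L_\delta J[\Phi]\big]},\qquad
\eps=\frac{\tau_\delta}{m_1\big[L_\delta J[\Phi]\big]} .
\]

\subsubsection*{Outline of the proof}

The function $\psi_0$ lives on $[0,\frac12]$ and $w_0$ lives on $[\frac12,\infty)$. Therefore
\begin{equation}\label{eq:rank}
L_0g=\Big(\int_{1/2}^\infty w_0\,g\,d\xi\Big)\,\psi_0
\end{equation}
is always a multiple of $\PL$, and the fixed point map is constant for $\delta=0$. The next result shows that $\delta>0$ is a regular perturbation of this case.

\begin{prop}\label{prop}
Each $L_\delta$ is a bounded operator from $Y$ to $Z$, and $\delta\mapsto L_\delta$ is continuous in operator norm on the closed interval $[0,1]$.
\end{prop}

We prove it in \S\ref{sec:aux}, and deduce the two parts of Theorem \ref{thm} in \S\ref{sec:fp} and \S\ref{sec:dep}. To obtain nonnegativity we also use the operator
\[
J^+[\Phi]=z\,|\Phi*\Phi|-\big(m_1[\Phi]+z\,m_0[\Phi]\big)\Phi,
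\]
which agrees with $J$ on nonnegative functions.

\section{Proofs}

The constants $c,C>0$ may depend on $\beta_1$ and $\beta_2$, but not on $\delta$.

\subsection{Auxiliary results}\label{sec:aux}

\begin{lemma}\label{lem:J}
The maps $J,J^+:Z\to Y$ are bounded and Lipschitz continuous on bounded sets.
\end{lemma}

\begin{proof}
By symmetry about $y=z/2$,
\[
\frac12\int_0^z\frac{dy}{\omega(z-y)\,\omega(y)}
\le\frac{e^{-\beta_1z}}{(1+z/2)^{\beta_2}}\int_0^\infty\frac{dy}{(1+y)^{\beta_2}}
\le\frac{C}{\omega(z)},
\]
so $*$ is a bounded bilinear map on $Z$. Furthermore, $m_0$ and $m_1$ are bounded functionals on $Z$, multiplication by $1$ or by $z$ is bounded from $Z$ to $Y$, and $h\mapsto|h|$ is $1$-Lipschitz on $Z$.
\end{proof}

\begin{lemma}\label{lem:cont}
The functions $\psi_\delta(z)$ and $w_\delta(z)$ are jointly continuous in $(\delta,z)\in[0,1]\times[0,\infty)$. In particular, $\tau_\delta$ is continuous on $[0,1]$ and $\PL\in Z$.
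\end{lemma}

\begin{proof}
By \eqref{eq:psiw}, $w$ is continuous at all points with $\delta>0$ or $z>\frac12$. Each $w_\delta$ is nonnegative and nondecreasing, so for $z_1>\frac12$ we have
\[
\limsup_{\delta\to0}\ \sup_{z\le z_1}w_\delta(z)\le w_0(z_1).
\]
The right-hand side tends to $0$ as $z_1\downarrow\frac12$, because $1/D_0$ is not integrable. This gives continuity at the remaining points.

Similarly, $\psi$ is continuous at all points with $\delta>0$ or $z<\frac12$. For $z\ge\frac14$ we have $1+D_\delta'(z)\ge2-(2z)^{-2/3}\ge2-2^{2/3}>0$. Hence
\[
(\log\psi_\delta)'=-\frac{1+D_\delta'}{D_\delta}\le-\frac{c}{D_\delta}
\]
at all $z\ge\frac14$ where $\psi_\delta>0$. It follows that each $\psi_\delta$ is nonincreasing on $[\frac14,\infty)$, and that $\psi_0(z_1)\to0$ as $z_1\uparrow\frac12$. For $\frac14\le z_1<\frac12$ we thus have
\[
\limsup_{\delta\to0}\ \sup_{z\ge z_1}\psi_\delta(z)\le\psi_0(z_1),
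\]
and we conclude as before.
\end{proof}

\begin{proof}[Proof of Proposition \ref{prop}]
We write
\[
(L_\delta g)(z)=\int_0^\infty K_\delta(z,s)\,\frac{g(z+s)}{1+z}\,ds,\qquad
K_\delta(z,s)=(1+z)\,\psi_\delta(z)\,w_\delta(z+s).
\]
Since $\beta_2>1$, we have $\omega(z)|g(z+s)|\le(1+z)e^{-\beta_1s}\|g\|_Y$. Therefore
\begin{equation}\label{eq:opnorm}
\|L_\delta-L_{\delta'}\|\le\int_0^\infty\sup_{z\ge0}\big|K_\delta(z,s)-K_{\delta'}(z,s)\big|\,e^{-\beta_1s}\,ds,
\end{equation}
and $\|L_\delta\|$ is bounded by the same integral without $K_{\delta'}$.

For $z\le1$, the function $\psi_\delta(z)$ is uniformly bounded by Lemma \ref{lem:cont}, and $w_\delta(z+s)\le w_\delta(1+s)\le(1+s)^{20}$. For $z\ge1$ we have
\begin{equation}\label{eq:K}
K_\delta(z,s)=\tau_\delta\,\frac{1+z}{D_\delta(z)}\,\exp\Big(\int_z^{z+s}\frac{dy}{D_\delta(y)}\Big).
\end{equation}
With \eqref{eq:tail} we get $0\le K_\delta(z,s)\le C(1+s)^{20}$ for all $z$. So $L_\delta$ is bounded, and $L_\delta g$ is a continuous function.

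Now fix $s$. By \eqref{eq:K} and \eqref{eq:tail}, $K_\delta(z,s)\to\tau_\delta$ as $z\to\infty$, uniformly in $\delta$. Together with Lemma \ref{lem:cont}, this shows that $(\delta,z)\mapsto K_\delta(z,s)$ extends continuously to the compact set $[0,1]\times[0,\infty]$. Hence the supremum in \eqref{eq:opnorm} tends to $0$ as $\delta'\to\delta$, and dominated convergence completes the proof.
\end{proof}

\subsection{Solving the fixed point equation}\label{sec:fp}

\subsubsection*{Contraction principle}

Let $Q$ stand for either $J$ or $J^+$, and put $q_\delta[\Phi]=m_1\big[L_\delta Q[\Phi]\big]$. On $(\frac12,\infty)$ the loss term of $Q[\PL]$ vanishes, while $\PL*\PL$ is positive on $(0,1)$ and zero beyond. So \eqref{eq:rank} gives
\begin{equation}\label{eq:gamma}
q_0[\PL]=\gamma:=m_1[\psi_0]\int_{1/2}^1z\,w_0(z)\,(\PL*\PL)(z)\,dz>0 .
\end{equation}
By Lemma \ref{lem:J} and Proposition \ref{prop}, $q_\delta[\Phi]$ is jointly continuous in $\delta$ and $\Phi$. We can thus choose $r$ and $\delta_0$ such that, for both choices of $Q$,
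\[
q_\delta[\Phi]\ge\gamma/2\quad\text{and}\quad m_0[\Phi]>0\qquad\text{for all }\Phi\in B,\ 0\le\delta\le\delta_0 .
\]
Then $N_\delta[\Phi]=Q[\Phi]/q_\delta[\Phi]$ defines a bounded Lipschitz map from $B$ to $Y$, with constants independent of $\delta$. Let
\[
T_\delta[\Phi]=L_\delta N_\delta[\Phi],\qquad R_\delta g=L_\delta g-m_1[L_\delta g]\,\PL .
\]
Since $m_1\big[T_\delta[\Phi]\big]=1$, we have
\[
T_\delta[\Phi]=\PL+R_\delta N_\delta[\Phi].
\]
Now $R_0=0$ by \eqref{eq:rank}, so Proposition \ref{prop} implies $\|R_\delta\|\to0$ as $\delta\to0$. After decreasing $\delta_0$, the map $T_\delta$ therefore sends $B$ into itself with Lipschitz constant at most $\frac12$, for all $\delta\in[0,\delta_0]$. It has exactly one fixed point in $B$.

Let $0<\delta\le\delta_0$. By \eqref{eq:equiv}, a pair $(\eps,\Phi)\in\mathbb R\times B$ satisfies
\begin{equation}\label{eq:PQ}
-(D_\delta\Phi)'-\Phi=\eps Q[\Phi],\qquad m_1[\Phi]=1
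\end{equation}
if and only if $\tau_\delta\Phi=\eps L_\delta Q[\Phi]$ and $m_1[\Phi]=1$. Applying $m_1$, we see that this is equivalent to
\begin{equation}\label{eq:FP}
\Phi=T_\delta[\Phi],\qquad \eps=\tau_\delta/q_\delta[\Phi].
\end{equation}
Hence \eqref{eq:PQ} has exactly one solution in $\mathbb R\times B$, and for this solution $\eps>0$. The choice $Q=J$ yields the pair $(\eps_\delta,\Phi_\delta)$ and its uniqueness.

\subsubsection*{Nonnegativity and the mean field}

Let $(\eps,\Phi)$ be the solution of \eqref{eq:PQ} for $Q=J^+$, and set
\[
W(z)=\exp\Big(\int_0^z\frac{1-\eps\,(1+y\,m_0[\Phi])}{D_\delta(y)}\,dy\Big).
\]
Then \eqref{eq:PQ} becomes
\[
(WD_\delta\Phi)'=-\eps\,z\,W\,|\Phi*\Phi|\le0 .
\]
Since $\eps>0$ and $m_0[\Phi]>0$, we have $0<W\le w_\delta/\tau_\delta$, so $WD_\delta\Phi$ tends to zero at infinity. Thus $\Phi\ge0$. But then $J^+[\Phi]=J[\Phi]$, and uniqueness gives $(\eps,\Phi)=(\eps_\delta,\Phi_\delta)$.

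Finally, we multiply \eqref{eq:P} by $z$ and integrate. After an integration by parts, the left-hand side gives $\int_0^\infty(D_\delta-z)\Phi\,dz=m_0-\lambda m_{1/3}$. The right-hand side gives zero, because $m_2[\Phi*\Phi]=m_1^2+m_0m_2$. This proves \eqref{eq:side}, and with it the first part of Theorem \ref{thm}.\qed

\subsection{Dependence on $\delta$}\label{sec:dep}

We take $Q=J$ and use \eqref{eq:FP} also for $\delta=0$, where it gives $\Phi_0=\PL$ and $\eps_0=0$. The contraction property and Proposition \ref{prop} imply
\[
\|\Phi_{\delta'}-\Phi_\delta\|_Z\le2\,\big\|T_{\delta'}[\Phi_\delta]-T_\delta[\Phi_\delta]\big\|_Z\to0\qquad\text{as }\delta'\to\delta .
\]
So $\Phi_\delta$ and $\eps_\delta=\tau_\delta/q_\delta[\Phi_\delta]$ are continuous on $[0,\delta_0]$, and $\eps_\delta/\tau_\delta\to1/\gamma$ as $\delta\to0$. By the intermediate value theorem, $\eps_\delta$ takes every value in $(0,\eps_{\delta_0}]$.

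It remains to evaluate $\tau_\delta$, which is the computation behind the scaling law in \cite{LS,HNV}. On $[0,1]$ we have $D_\delta(z)\ge c\,((z-\frac12)^2+\delta)$, and for fixed $x$ we have $\delta^{-1}D_\delta(\frac12+\sqrt\delta\,x)\to\frac23x^2+2^{-1/3}$. Substituting $z=\frac12+\sqrt\delta\,x$, we find by dominated convergence that
\[
-\sqrt\delta\,\log\tau_\delta=\sqrt\delta\int_0^1\frac{dz}{D_\delta(z)}
\ \longrightarrow\ \int_{-\infty}^\infty\frac{dx}{\frac23x^2+2^{-1/3}}=\frac{\sqrt3\,\pi}{2^{1/3}} .
\]
Since $\log\eps_\delta-\log\tau_\delta$ is bounded, the proof of Theorem \ref{thm} is complete.\qed

\begin{remark}
The profile does not depend on the weight. Larger values of $\beta_1,\beta_2$ define a space that embeds continuously into $Z$. The solution constructed in that space converges to $\PL$, so for small $\delta$ it lies in $B$ and equals $\Phi_\delta$. Thus $\Phi_\delta$ decays at any prescribed exponential rate once $\delta$ is small enough.
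\end{remark}

\begin{remark}
In \cite{HNV} the volume fraction is approximated by $1/(K_{1,\delta}R[\PL*\PL])$, where $R$ is the functional called $R_0$ there. In our notation,
\[
K_{1,\delta}=\frac{D_\delta(1)}{\tau_\delta}\int_0^1z\,\psi_\delta\,dz,\qquad
R[h]=\frac1{D_0(1)}\int_{1/2}^1z\,w_0\,h\,dz .
\]
By Lemma \ref{lem:cont} this approximation equals $(1+o(1))\,\tau_\delta/\gamma$, so Theorem \ref{thm} recovers it as well.
\end{remark}

\end{document}
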